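\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\kk}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\HS}{HS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Lines and equations of Wachspress surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_d\subseteq\PP^{d-1}$ be the surface parametrized by the Wachspress
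coordinates of a $d$-gon. Irving and Schenck found generators, the graded lex
initial ideal and the graded betti numbers of the ideal of $W_d$. They also
showed that $W_d$ is arithmetically Cohen--Macaulay, and for $d>4$ is an embedded
blowup of $\PP^2$. We give a short proof of all of these results, over any field.
One telescoping identity yields the equations, the inverse of the
parametrization, and the absence of linear syzygies on the quadrics.
Restriction to the lines in one hyperplane section of $W_d$ shows that there are
no further equations.
\end{abstract}
\maketitle

\section{Introduction}

Wachspress \cite{W} extended barycentric coordinates from triangles to a convex
polygon $P_d$ with $d\ge4$ vertices. His coordinates are rational functions, and
their numerators give a rational map $w_d\colon\PP^2\dashrightarrow\PP^{d-1}$.
Garcia-Puente and Sottile \cite{GS} began the study of the closure $W_d$ of its
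image. The ideal $I_{W_d}\subseteq S=\kk[x_1,\dots,x_d]$ was investigated in
Irving's thesis \cite{I}, and described completely by Irving and Schenck in
\cite{IS}. In \cite{KR}, Kohn and Ranestad extend the results on the base locus,
linear system and inverse of $w_d$ to polytopes. For the full description of
$I_{W_d}$, the only earlier proof we know is the one in \cite{IS}. The purpose of
this note is to give a simpler one.

Let $\ell_1,\dots,\ell_d$ be linear forms defining the edges of $P_d$, in cyclic
order. Write $Y$ for the set of points where the lines of two nonadjacent edges
meet, and $X_d$ for the blowup of $\PP^2$ along $Y$. On $X_d$ we have the class
$E_0$ of a line, the exceptional curves $E_q$, and the divisor
\[
D_{d-2}=(d-2)E_0-\sum_{q\in Y}E_q .
\]

\subsection{Statement of main results}
The quadrics $Q_k$ and cubics $C_{ijk}$ below are given in
Definition~\ref{def:eq}.

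\begin{thm}[Irving--Schenck \cite{IS}]\label{main}
Let $\kk$ be any field, let $d\ge4$, and put $c=d-3$. Assume that no three of the
lines $\V(\ell_i)$ have a common point.
\begin{enumerate}
\item The map $w_d$ extends to a morphism $X_d\to W_d$, given by the complete
linear system $|D_{d-2}|$. For $d>4$ this is an isomorphism, so $D_{d-2}$ is very
ample and $W_d$ is smooth.
\item $I_{W_d}$ is minimally generated by the $Q_k$ with $2\le k\le d-2$ and the
$C_{ijk}$ with $2\le i<j<k\le d-2$.
\item For graded lex order with $x_1\succ\dots\succ x_d$, the initial ideal of
$I_{W_d}$ is
\[
I_\Gamma=\langle x_1x_3,\dots,x_1x_{d-1}\rangle+
\langle x_ix_jx_k\mid 2\le i<j<k\le d-1\rangle .
\]
This is the extension to $S$ of the Stanley--Reisner ideal of the graph $\Gamma$
obtained by adding the edge $\{1,2\}$ to the complete graph on $\{2,\dots,d-1\}$.
\item $S/I_{W_d}$ is Cohen--Macaulay, with Hilbert series
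$\bigl(1+ct+\binom c2t^2\bigr)/(1-t)^3$. Its regularity is two if $d>4$, and one
if $d=4$.
\item The graded betti numbers of $S/I_{W_d}$ are $\beta_{0,0}=1$,
$\beta_{1,2}=c$,
\[
\beta_{j-2,j}=\binom cj-c\binom c{j-1}+\binom c2\binom c{j-2}
\quad\text{for } j\ge3,
\]
and zero otherwise.
\end{enumerate}
\end{thm}

This differs from the statement in \cite{IS} in two small ways. The generating
set there contains all the $C_{ijk}$, while (2) selects a minimal one. Also, the
quadric surface $W_4$ has to be excepted from the assertion that the regularity
is two.

In \S2 we prove a telescoping identity, locate some lines on $W_d$, and obtain
(1). In \S3 and \S4 the identity shows that the quadrics and cubics vanish on
$W_d$, and we read off their lead monomials. The main step is
Proposition~\ref{key} in \S5: by restricting to the lines of $W_d$ in $\V(x_d)$,
we see that the monomials outside $I_\Gamma$ are linearly independent on $W_d$.
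This gives the ideal and its initial ideal in all degrees at once.

The proof in \cite{IS} instead compares Hilbert polynomials. It resolves the base
ideal of $w_d$ using the Hilbert--Burch theorem and the Buchsbaum--Eisenbud
criterion, applies the Davis--Geramita criterion, Riemann--Roch and Serre
vanishing, and ends with two saturation arguments. It verifies the cubics by a
six case analysis based on Warren's theorem on adjoints, and computes
$\dim (I_{W_d})_2$ separately. None of these steps is needed here.

We do keep several ideas of \cite{IS}: the vectors $\tau$ and $\Lambda_k$, the
equations and their lead monomials, the reason the quadrics vanish, and the
passage from $\Gamma$ to the Cohen--Macaulay property and the Hilbert series.
The lines of Lemma~\ref{lines} also occur there, and the triangular argument used
there to count quadrics is a degree two forerunner of Proposition~\ref{key}.
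Generators of the same shape, namely entries of a matrix product together with
minors, were found earlier by Gimigliano and Lorenzini \cite{GL} for blowups of
$\PP^2$ at sufficiently general points. Inverting a rational map by means of its
linear syzygies, as in Theorem~\ref{embed}, is the Jacobian dual method; see
\cite{RS}. No result from these papers is assumed.

\subsection{Geometric modeling background}
Indices are read modulo $d$. For the vertices $v_i\in\kk^2$ of $P_d$, put
$\bv_i=(v_i,1)$, and with $\bp=(x,y,z)$ set
\[
\bn_i=\bv_i\times\bv_{i+1},\qquad \ell_i=\bn_i\cdot\bp,\qquad
A=\ell_1\cdots\ell_d,\qquad b_i=\frac{A}{\ell_{i-1}\ell_i}.
\]
The hypothesis of Theorem~\ref{main}, in force throughout, says that \emph{any
three of the $\bn_i$ are linearly independent}. It holds for every real convex
$d$-gon, since the $\bn_i$ then span distinct extreme rays of a pointed cone.

The numerators of the Wachspress coordinates are the forms $\alpha_ib_i$, where
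$\alpha_i$ is the determinant $|\bv_{i-1}\,\bv_i\,\bv_{i+1}|$. The formula
\begin{equation}\label{triple}
(\mathbf f\times\mathbf g)\times\mathbf h
=(\mathbf f\cdot\mathbf h)\,\mathbf g-(\mathbf g\cdot\mathbf h)\,\mathbf f
\end{equation}
gives $\bn_{i-1}\times\bn_i=\alpha_i\bv_i$, so $\alpha_i\neq0$. Rescaling the
variables changes neither initial ideals nor betti numbers, so we write $x_i$ for
the $x_i/\alpha_i$ of \cite{IS}. Then $w_d$ is given by $\bb=(b_1,\dots,b_d)$,
and $I_{W_d}$ is the kernel of the map $S\to\kk[x,y,z]$, $x_i\mapsto b_i$. It is
a homogeneous prime ideal containing no variable. Kernels and blowups commute
with field extension, and each part of Theorem~\ref{main} can be checked after
such an extension. So we assume from now on that $\kk$ is algebraically closed.

\begin{defn}[\cite{IS}]\label{def:eq}
Define triples of linear forms in $S$ by
\[
\tau=\sum_{k=1}^d x_k\,(\bn_{k-1}\times\bn_k),\qquad
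\Lambda_k=x_{k+1}\bn_{k+1}-x_k\bn_{k-1}.
\]
The \emph{Wachspress quadrics} are $Q_k=\Lambda_k\cdot\tau$, and the
\emph{Wachspress cubics} are the determinants
$C_{ijk}=|\Lambda_i\,\Lambda_j\,\Lambda_k|$.
\end{defn}

\subsection{Algebraic geometry background}
For a homogeneous ideal $I\subseteq S$, write
$F_i=\bigoplus_jS(-j)^{\beta_{i,j}}$ for the terms of the minimal free resolution
of $S/I$. Then $\reg(S/I)=\max\{j-i\mid\beta_{i,j}\ne0\}$, and the Hilbert series
satisfies $(1-t)^d\HS(S/I,t)=\sum(-1)^i\beta_{i,j}t^j$. We use four textbook
facts.
\begin{itemize}
\item[(F1)] If forms of degree $m$ generate the ideal sheaf of a subscheme of
$\PP^2$, then the blowup along that subscheme is the closure of the graph of the
rational map they define. The hyperplane class pulls back to $mE_0$ minus the
exceptional divisor \cite[\S IV.2]{EH}.
\item[(F2)] $S/I$ and $S/\In_\prec I$ have the same Hilbert series, and if
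$S/\In_\prec I$ is Cohen--Macaulay then so is $S/I$
\cite[Ch.~15]{E1}, \cite[\S3.3]{HH}.
\item[(F3)] A connected graph with at least one edge is shellable, so its
Stanley--Reisner ring is Cohen--Macaulay of dimension two \cite[Ch.~13]{MS}.
\item[(F4)] If $S/I$ is Cohen--Macaulay of dimension $m$ with Hilbert series
$h(t)/(1-t)^m$, then $\reg(S/I)=\deg h$ \cite[Ch.~4]{E2}.
\end{itemize}

\section{The blowup and the Wachspress surface}

\subsection{A telescoping identity}

\begin{lem}\label{tele}
Identically in $x_1,\dots,x_d$ and $\bp$,
\begin{equation}\label{id}
\tau\times\bp=\sum_{k=1}^d\ell_k(\bp)\,\Lambda_k .
\end{equation}
If $A(\bp)\ne0$ and $\bx=\bb(\bp)$, then $\Lambda_k(\bx)\cdot\bp=0$ for all $k$,
and $\tau(\bx)$ is a multiple of $\bp$.
\end{lem}

\begin{proof}
By \eqref{triple}, $\tau\times\bp=\sum_kx_k(\ell_{k-1}\bn_k-\ell_k\bn_{k-1})$.
Collecting the terms with $\ell_k$ gives \eqref{id}. At $\bx=\bb(\bp)$ we have
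\[
\ell_k\Lambda_k=A\Bigl(\frac{\bn_{k+1}}{\ell_{k+1}}-\frac{\bn_{k-1}}{\ell_{k-1}}\Bigr).
\]
The scalar product of the right side with $\bp$ is $A(1-1)=0$. The sum of the
right sides over all $k$ is also zero, so $\tau(\bx)\times\bp=0$ by \eqref{id}.
\end{proof}

The last assertion is the classical linear precision of Wachspress coordinates,
for which a telescoping proof is well known; see \cite{F}.

\subsection{Lines on the surface}
Let $\be_1,\dots,\be_d$ be the standard basis of $\kk^d$.

\begin{lem}\label{lines}
The $b_i$ generate the ideal sheaf of $Y$, and $W_d$ contains the following
lines.
\begin{itemize}
\item[(a)] For each $k$, the line spanned by $\be_k$ and $\be_{k+1}$.
\item[(b)] For each $r$ and each $s\notin\{r-1,r,r+1\}$, a line spanned by
$\xi\be_r+\be_{r+1}$ and $\eta\be_s+\be_{s+1}$, for some $\xi,\eta\in\kk$.
\end{itemize}
\end{lem}

\begin{proof}
On $\V(\ell_k)$ we have
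\[
\bb=\Bigl(\prod_{m\ne k-1,k,k+1}\ell_m\Bigr)(\ell_{k+1}\be_k+\ell_{k-1}\be_{k+1}).
\]
The product is not identically zero on this line, and $\ell_{k+1},\ell_{k-1}$ are
homogeneous coordinates on it. This proves (a).

For $r,s$ as in (b), let $\bq$ represent the point $\V(\ell_r,\ell_s)$ of $Y$.
No other $\ell_m$ vanishes at $\bq$. Thus $H=A/(\ell_r\ell_s)$ is a unit near
$\bq$, and
\begin{equation}\label{local}
\frac{\bb}{H}
=\ell_s\Bigl(\frac{\be_r}{\ell_{r-1}}+\frac{\be_{r+1}}{\ell_{r+1}}\Bigr)
+\ell_r\Bigl(\frac{\be_s}{\ell_{s-1}}+\frac{\be_{s+1}}{\ell_{s+1}}\Bigr)
+\ell_r\ell_s\,\mathbf g,
\end{equation}
with $\mathbf g$ regular at $\bq$. Evaluate at $\bq+t\bu$, divide by $t$, and set
$t=0$. The result lies in the affine cone over $W_d$. It is the combination, with
coefficients $\ell_s(\bu)$ and $\ell_r(\bu)$, of the values at $\bq$ of the two
vectors in parentheses. These coefficients are arbitrary as $\bu$ varies, which
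proves (b).

Equation~\eqref{local} also shows that the $b_i$ generate
$\langle\ell_r,\ell_s\rangle$ near $\bq$. At a point outside $Y$, the $\ell_m$
which vanish belong to a single pair $\{\ell_{i-1},\ell_i\}$, and then $b_i\neq0$.
\end{proof}

\subsection{The embedding}

\begin{thm}\label{embed}
The $b_i$ are a basis of $H^0(D_{d-2})$ and define a morphism $X_d\to W_d$. For
$d>4$ it is an isomorphism.
\end{thm}

\begin{proof}
The space $H^0(D_{d-2})$ consists of the forms of degree $d-2$ vanishing on $Y$.
Since $b_i(\bv_j)\neq0$ exactly when $i=j$, the $b_i$ are independent, and we can
subtract a combination of them from any such form to make it vanish at all the
vertices too. It then has $d-1$ zeros on each line $\V(\ell_k)$, so it is
divisible by $A$, and hence is zero. So the $b_i$ are a basis. By
Lemma~\ref{lines} and (F1), $X_d$ is the closure in $\PP^2\times W_d$ of the graph
of $w_d$, and the second projection is given by $|D_{d-2}|$.

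Let $d>4$, and let $\Lambda$ be the $d\times3$ matrix with rows $\Lambda_k$. At
every point of $\PP^{d-1}$ it has rank at least two. Indeed, if some coordinate
vanishes, choose $k$ with $x_k=0\neq x_{k+1}$; then
\[
\Lambda_k=x_{k+1}\bn_{k+1}\quad\text{and}\quad
\Lambda_{k+1}=x_{k+2}\bn_{k+2}-x_{k+1}\bn_k
\]
are independent. If no coordinate vanishes, then $\Lambda_2=x_3\bn_3-x_2\bn_1$ and
$\Lambda_4=x_5\bn_5-x_4\bn_3$ are independent, because $\bn_1,\bn_3,\bn_5$ are.

Put $U=\PP^2\setminus\V(A)$. By Lemma~\ref{tele}, $\bp\in\ker\Lambda(\bb(\bp))$
for $\bp\in U$. As $w_d(U)$ is dense in $W_d$, the rank of $\Lambda$ is exactly two
on all of $W_d$. So $\rho(\bx)=\ker\Lambda(\bx)$ defines a morphism
$\rho\colon W_d\to\PP^2$, given locally by a cross product of two rows, and
$\rho\circ w_d$ is the identity on $U$. The graph of $\rho$ is closed in
$\PP^2\times W_d$, projects isomorphically to $W_d$, and contains the graph of
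$w_d|_U$ as a dense subset. It therefore equals $X_d$.
\end{proof}

This proves part (1) of Theorem~\ref{main}. The other parts use only
Lemmas~\ref{tele} and~\ref{lines} from this section.

\section{The quadrics}

Set $\bu_1=\bn_d\times\bn_1$ and $a_k=\ell_k(\bu_1)=|\bn_k\,\bn_d\,\bn_1|$. Then
$a_1=a_d=0$, and $a_2,\dots,a_{d-1}$ are nonzero.

\begin{lem}\label{quad}
Every $Q_k$ lies in $I_{W_d}$. For $3\le m\le d-1$, the quadric
$G_m=\sum_{k=2}^{m-1}a_kQ_k$ has lead monomial $x_1x_m$.
\end{lem}

\begin{proof}
The first claim holds by Lemma~\ref{tele}: at $\bx=\bb(\bp)$ with $A(\bp)\ne0$,
the vector $\tau$ is a multiple of $\bp$ and $\Lambda_k\cdot\bp=0$. For
$2\le k\le d-2$, the variable $x_1$ does not occur in $\Lambda_k$, and its
coefficient in $\tau$ is $\bu_1$. So the terms of $G_m$ involving $x_1$ add up to
\[
x_1\sum_{k=2}^{m-1}(a_ka_{k+1}x_{k+1}-a_{k-1}a_kx_k)=a_{m-1}a_m\,x_1x_m\neq0 .
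\]
In graded lex order, $x_1x_m$ is larger than every quadratic monomial without
$x_1$.
\end{proof}

\section{The cubics}

\begin{lem}\label{cub}
Every $C_{ijk}$ lies in $I_{W_d}$. For $2\le i<j<k\le d-1$, its lead monomial is
$x_ix_jx_k$.
\end{lem}

\begin{proof}
By Lemma~\ref{tele}, at $\bx=\bb(\bp)$ with $A(\bp)\ne0$ the vectors
$\Lambda_i,\Lambda_j,\Lambda_k$ lie in the plane $\bp^\perp$, so their determinant
is zero. For indices in the given range, multilinearity expresses $C_{ijk}$ as the
nonzero term $-|\bn_{i-1}\,\bn_{j-1}\,\bn_{k-1}|\,x_ix_jx_k$, plus terms in which
one or more of the factors $x_m$ is replaced by the smaller variable $x_{m+1}$.
\end{proof}

\begin{defn}
Let $J$ be the ideal generated by the $c$ quadrics $Q_2,\dots,Q_{d-2}$ and the
$\binom c3$ cubics $C_{ijk}$ with $2\le i<j<k\le d-2$.
\end{defn}

\begin{lem}\label{redundant}
For $2\le i<j\le d-2$, the cubic $C_{i,j,d-1}$ lies in $J$.
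\end{lem}

\begin{proof}
Put $\bp=\bu_1$ in \eqref{id} and take the scalar product with
$\Lambda_i\times\Lambda_j$:
\[
\sum_{k=2}^{d-1}a_kC_{ijk}=(\Lambda_i\times\Lambda_j)\cdot(\tau\times\bu_1)
=(\Lambda_j\cdot\bu_1)\,Q_i-(\Lambda_i\cdot\bu_1)\,Q_j .
\]
The right side lies in $J$, as do the summands with $k\le d-2$, and
$a_{d-1}\ne0$.
\end{proof}

\section{Standard monomials, Gr\"obner basis, and betti numbers}

\subsection{Restriction to lines}
Call a monomial \emph{standard} if it is not in $I_\Gamma$. The \emph{support} of
a monomial is the set of indices of the variables dividing it. A monomial in
$x_1,\dots,x_{d-1}$ is standard exactly when its support is contained in an edge
of $\Gamma$, that is, in $\{1,2\}$ or in a pair
$\{i,j\}\subseteq\{2,\dots,d-1\}$. Hence $S/I_\Gamma=\kk[\Gamma][x_d]$, where
$\kk[\Gamma]$ is the Stanley--Reisner ring.

\begin{prop}\label{key}
No nonzero linear combination of standard monomials lies in $I_{W_d}$.
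\end{prop}

\begin{proof}
Suppose $f$ is such a combination; we may take it to be homogeneous. Since
$I_{W_d}$ is prime and does not contain $x_d$, we may divide by a power of $x_d$
and assume that
\[
g=f(x_1,\dots,x_{d-1},0)\neq0 .
\]
The monomials of $g$ are standard, and $g$ vanishes on $W_d\cap\V(x_d)$.

For $1\le k\le d-2$, the line of Lemma~\ref{lines}(a) lies in $\V(x_d)$. So $g$
vanishes on it, which means that no monomial of $g$ has support contained in
$\{k,k+1\}$. Thus every monomial of $g$ has support equal to a pair $\{i,j\}$ with
\[
2\le i\quad\text{and}\quad i+2\le j\le d-1 .
\]
Among the pairs which occur, choose one with $i+j$ smallest, and let
$g_{ij}(x_i,x_j)\neq0$ be the sum of the terms of $g$ with this support.

Since $2\le j-i\le d-3$, Lemma~\ref{lines}(b) applies with $r=i-1$ and $s=j-1$.
It gives a line in $W_d\cap\V(x_d)$, parametrized by
\[
(x_{i-1},x_i,x_{j-1},x_j)=(\xi\lambda,\lambda,\eta\mu,\mu),
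\qquad\text{all other } x_m=0 .
\]
A monomial of $g$ is zero on this line unless its support is one of the six pairs
in $\{i-1,i,j-1,j\}$. The pairs $\{i-1,i\}$ and $\{j-1,j\}$ do not occur in $g$,
because they are consecutive. The pairs $\{i-1,j-1\}$, $\{i-1,j\}$ and
$\{i,j-1\}$ do not occur, because their sums are less than $i+j$. So $g$
restricts to $g_{ij}(\lambda,\mu)\neq0$ on the line, a contradiction.
\end{proof}

\begin{thm}\label{GB}
$I_{W_d}=J$, and $\In_\prec I_{W_d}=I_\Gamma$.
\end{thm}

\begin{proof}
Let $\mathcal G$ consist of $G_3,\dots,G_{d-1}$ and the $C_{ijk}$ with
$2\le i<j<k\le d-1$. By Lemmas~\ref{quad}, \ref{cub} and \ref{redundant},
$\mathcal G\subseteq J\subseteq I_{W_d}$, and the lead monomials of $\mathcal G$
generate $I_\Gamma$. Dividing an element of $I_{W_d}$ by $\mathcal G$ leaves a
remainder which lies in $I_{W_d}$ and is a combination of standard monomials. By
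Proposition~\ref{key} the remainder is zero. So $\mathcal G$ is a Gr\"obner basis
of $I_{W_d}$, and in particular generates it.
\end{proof}

\subsection{The free resolution}

\begin{cor}\label{CM}
$S/I_{W_d}$ is Cohen--Macaulay, and
\[
\HS(S/I_{W_d},t)=\frac{1+ct+\binom c2t^2}{(1-t)^3}.
\]
Its regularity is two if $d>4$, and one if $d=4$.
\end{cor}

\begin{proof}
The graph $\Gamma$ is connected, with $c+2$ vertices and $\binom{c+1}2+1$ edges.
By (F3), $S/I_\Gamma=\kk[\Gamma][x_d]$ is Cohen--Macaulay of dimension three.
Counting monomials by support, its Hilbert series is
\[
\frac1{1-t}\left(1+\frac{(c+2)\,t}{1-t}
+\frac{\bigl(\binom{c+1}2+1\bigr)t^2}{(1-t)^2}\right)
=\frac{1+ct+\binom c2t^2}{(1-t)^3}.
\]
Now apply Theorem~\ref{GB}, (F2) and (F4).
\end{proof}

\begin{thm}\label{betti}
The graded betti numbers of $S/I_{W_d}$ are those in Theorem~\ref{main}(5), and
the given generators of $J$ are minimal.
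\end{thm}

\begin{proof}
By Theorem~\ref{GB}, $I_{W_d}$ contains no linear form and
$\beta_{1,2}=\dim(I_\Gamma)_2=c$. The regularity is at most two, so for $i\geq1$
the number $\beta_{i,j}$ vanishes unless $j-i\in\{1,2\}$. By Corollary~\ref{CM},
\[
\sum_{i,j}(-1)^i\beta_{i,j}t^j=(1-t)^c\Bigl(1+ct+\binom c2t^2\Bigr).
\]
For $j\ge3$, the coefficient of $t^j$ gives
\begin{equation}\label{diff}
\beta_{j-2,j}-\beta_{j-1,j}=\binom cj-c\binom c{j-1}+\binom c2\binom c{j-2}.
\end{equation}
For $j=3$ this reads $\beta_{1,3}-\beta_{2,3}=\binom c3$. But $I_{W_d}=J$ is
generated by quadrics and $\binom c3$ cubics, so $\beta_{1,3}\le\binom c3$.
Therefore $\beta_{1,3}=\binom c3$ and $\beta_{2,3}=0$, and the generators of $J$
are minimal.

In a minimal resolution, the least degree of a generator increases at each step.
So $\beta_{2,3}=0$ forces $\beta_{j-1,j}=0$ for all $j\ge3$, and \eqref{diff}
becomes the required formula.
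\end{proof}

Theorem~\ref{GB}, Corollary~\ref{CM} and Theorem~\ref{betti} prove parts
(2)--(5), so the proof of Theorem~\ref{main} is complete. We also recover the
description in \cite{IS} of the locus cut out by the quadrics alone.

\begin{cor}
$\V(Q_1,\dots,Q_d)=W_d\cup\V(\tau)$.
\end{cor}

\begin{proof}
The $Q_k$ vanish on $W_d$ and on $\V(\tau)$. If they all vanish at a point $\bx$
with $\tau(\bx)\ne0$, then every $\Lambda_k(\bx)$ lies in the plane
$\tau(\bx)^\perp$. So the cubics vanish at $\bx$, and $\bx\in W_d$ by
Theorem~\ref{GB}.
\end{proof}

\begin{exm}
For $d=4$ the only generator is $Q_2=|\bn_1\,\bn_3\,\bn_4|\,(x_1x_3-x_2x_4)$, so
$W_4\simeq\PP^1\times\PP^1$. For $d=5$ the surface is the complete intersection
$\V(Q_2,Q_3)$. For $d=6$ we get $I_{W_6}=\langle Q_2,Q_3,Q_4,C_{234}\rangle$, and
the betti table, with $\beta_{i,i+j}$ in column $i$ and row $j$, is
\[
\begin{array}{c|cccc}
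 &0&1&2&3\\ \hline
0&1&-&-&-\\
1&-&3&-&-\\
2&-&1&6&3
\end{array}
\]
in agreement with \cite{GS} and \cite{IS}.
\end{exm}

\end{document}
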